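\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}
\title{The Simple Truth About Torsion In The CM Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $T_{\CM}(d)$ for the greatest number of rational torsion points on a CM elliptic curve over a number field of degree $d$. Clark and Pollack proved that $\limsup_{d\to\infty} \frac{T_{\CM}(d)}{d\log\log d} = \frac{e^{\gamma}\pi}{\sqrt{3}}$. We give a short proof from textbook results. One index computation treats all CM orders at once, and Pick's formula takes the place of Siegel's Theorem. The argument also gives an effective error term.
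\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The upper order of CM torsion}
Let $E_{/F}$ be an elliptic curve with \textbf{complex multiplication (CM)} over a number field, so that its geometric endomorphism ring is an order $\OO$ in an imaginary quadratic field $K$. How large can the finite group $E(F)[\tors]$ be in terms of $[F:\Q]$? For $d\in\Z^+$, let
\[ T_{\CM}(d) = \sup\,\{\#E(F)[\tors] : [F:\Q]=d \text{ and } E_{/F} \text{ has CM}\}. \]
Breuer \cite{Br10} found a sequence of degrees along which $T_{\CM}(d)\gg d\log\log d$. Clark and Pollack \cite{CP15} showed that $T_{\CM}(d)\ll d\log\log d$ for $d \geq 3$, and in a sequel they found the best constant.

\begin{thm}[Clark--Pollack \cite{CP17}]\label{MAIN}
$\displaystyle \limsup_{d\to\infty}\frac{T_{\CM}(d)}{d\log\log d} = \frac{e^{\gamma}\pi}{\sqrt3}$.
\end{thm}

\noindent
The inequality $\geq$ had been observed by McNew, Pollack and Pomerance \cite[Remark 1.10]{MPP17}. The only proof of the inequality $\leq$ known to us is that of \cite{CP17}. It draws on the structure theory of CM torsion built up in \cite{CP15,BCS17,BC20} and on Siegel's ineffective lower bound for class numbers. The proof given here uses neither, and it yields a little more.

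\begin{thm}\label{SHARP}
With absolute and effectively computable implied constants:
\begin{enumerate}
\item[a)] For all $d\geq 3$ we have $T_{\CM}(d)\leq \frac{e^{\gamma}\pi}{\sqrt3}\, d\log\log d + O(d)$.
\item[b)] For infinitely many $d$ we have $T_{\CM}(d)\geq \frac{e^{\gamma}\pi}{\sqrt3}\, d\log\log d - O(d)$.
\end{enumerate}
\end{thm}

\noindent
We state the ingredients in \S1.2 and \S1.3 and assemble them in \S1.4.

\subsection{Simplifying the truth I}
We begin with the case $F\supset K$. All number fields are taken inside $\C$. Let $\OO_K$, $\Delta_K$, $h_K$ and $w_K$ be the ring of integers, discriminant, class number and number of roots of unity of $K$. The order $\OO$ has conductor $\ff=[\OO_K:\OO]$ and discriminant $\Delta=\ff^2\Delta_K$. We write $|\fa|$ for the norm of a nonzero ideal $\fa$ of $\OO_K$. For $m\in\Z^+$ put $\varphi_K(m)=\#(\OO_K/m\OO_K)^{\times}$ and
\[ R_K(m) = \frac{w_K}{2h_K}\cdot\frac{m^2}{\varphi_K(m)} = \frac{w_K}{2h_K}\prod_{\pp\mid m}\left(1-\frac1{|\pp|}\right)^{-1}. \]
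For real $z\geq2$, let $N_z$ be the product of the primes $p\leq z$.

The first result describes the growth of $R_K$.

\begin{thm}\label{ANALYTIC}\mbox{ }
\begin{enumerate}
\item[a)] For each imaginary quadratic field $K$ and all $z\geq 2$,
\[ R_K(N_z) = \frac{e^{\gamma}\pi}{\sqrt{|\Delta_K|}}\log z + O_K(1). \]
\item[b)] Let $D\geq3$. For all imaginary quadratic fields $K$ and all $m\geq 8$,
\[ R_K(m)\leq \frac{e^{\gamma}\pi}{\sqrt{\min(|\Delta_K|,D)}}\log\log m + O_D(1). \]
\end{enumerate}
The implied constants are effective, and the one in b) does not depend on $K$.
\end{thm}

\noindent
The next two results tie $R_K$ to torsion, one from above and one from below.

\begin{thm}\label{INDEX}
Let $F\supset K$ be a number field of degree $d$, let $E_{/F}$ be an $\OO$-CM elliptic curve, and put $m=\ff\cdot\#E(F)[\tors]$. Then $m\leq d\,R_K(m)$.
\end{thm}

\begin{thm}\label{EXAMPLE}
Let $K=\Q(\sqrt{-3})$ and let $N\geq 3$ be an integer. There is an $\OO_K$-CM elliptic curve $E$ over a number field $F$ such that $E[N]\subset E(F)$ and $N^2\geq [F:\Q]\,R_K(N)$.
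\end{thm}

\noindent
These three theorems are proved in \S2, \S3 and \S4. The statements of the last two are known (see \S6.1); our point is that they have short direct proofs.

\subsection{Simplifying the truth II}
When $F\not\supset K$ we can pass to $FK$ at the cost of doubling the degree. Since $2/\sqrt{12}=1/\sqrt3$, we will be able to afford this as soon as $|\Delta|\geq12$. For the remaining orders the following crude inequality, proved in \S5, is enough.

\begin{thm}\label{REAL}
If $E_{/F}$ is an $\OO$-CM elliptic curve over a number field $F\not\supset K$, then
\[ \left(\#E(F)[\tors]\right)^2\leq 4|\Delta|\cdot\#E(FK)[\tors]. \]
\end{thm}

\subsection{Proofs of Theorems \ref{MAIN} and \ref{SHARP}}
It suffices to prove Theorem \ref{SHARP}.

\medskip\noindent
a) Let $E_{/F}$ be an $\OO$-CM elliptic curve with $d=[F:\Q]\geq3$. Suppose first that $F\supset K$, and put $m=\ff\cdot\#E(F)[\tors]$. We claim that for every $D\geq 3$,
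\begin{equation}\label{MEQ}
m\leq \frac{e^{\gamma}\pi}{\sqrt{\min(|\Delta_K|,D)}}\,d\log\log d+O_D(d).
\end{equation}
We may assume that $m\geq8$. Theorems \ref{INDEX} and \ref{ANALYTIC}b) give \eqref{MEQ} with $\log\log m$ in place of $\log\log d$. In particular $m\ll_D d\sqrt m$, so $m\ll_D d^2$ and $\log\log m\leq\log\log d+O_D(1)$. This proves the claim. Take $D=12$ and divide by $\ff$. Since $\ff^2\min(|\Delta_K|,12)\geq\min(|\Delta|,12)$, we get
\begin{equation}\label{TEQ}
\#E(F)[\tors]\leq\frac{e^{\gamma}\pi}{\sqrt{\min(|\Delta|,12)}}\,d\log\log d+O(d).
\end{equation}
As $|\Delta|\geq3$, this settles the case $F\supset K$.

Now suppose that $F\not\supset K$, and apply \eqref{TEQ} over $FK$, which has degree $2d$. If $|\Delta|\geq12$, then
\[ \#E(F)[\tors]\leq\#E(FK)[\tors]\leq\frac{e^{\gamma}\pi}{\sqrt{12}}\,2d\log\log(2d)+O(d), \]
which is the required bound. If $|\Delta|<12$, then Theorem \ref{REAL} and \eqref{TEQ} give
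\[ \#E(F)[\tors]\ll\sqrt{d\log\log(2d)}\ll d. \]

\medskip\noindent
b) Let $z\geq3$, apply Theorem \ref{EXAMPLE} with $N=N_z$, and let $d$ be the degree of the resulting field. By Theorem \ref{ANALYTIC}a),
\[ T_{\CM}(d)\geq N_z^2\geq d\,R_K(N_z)=\frac{e^{\gamma}\pi}{\sqrt3}\,d\log z+O(d). \]
Here $R_K(N_z) \geq 3$, so the Chebyshev bound $N_z\leq4^z$ gives $d\leq N_z^2\leq16^z$. Hence $\log z\geq\log\log d-O(1)$. Finally, $T_{\CM}$ takes finite values by part a) (in degrees $1$ and $2$, extend the base field). Since $T_{\CM}(d)\geq N_z^2$, it follows that $d\to\infty$ as $z\to\infty$. \qed

\subsection{Complements}
In \S6.1 we set this proof beside the original one and record where its ideas come from. In \S6.2 we note that the refined upper bounds in the introduction of \cite{CP17} also follow.

\section{Upper bounds on $R_K(m)$}
\noindent
Let $\chi$ be the quadratic Dirichlet character attached to $K$. We use the following classical estimates of Mertens, valid for $z\geq2$ \cite[Thms. 2.7 and 4.11]{MV07}:
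\begin{gather}
\sum_{p\leq z}\frac{\log p}{p}=\log z+O(1),\qquad \prod_{p\leq z}\left(1-\frac1p\right)^{-1}=e^{\gamma}\log z+O(1), \label{MERTENS1}\\
\prod_{p\leq z}\left(1-\frac{\chi(p)}p\right)^{-1}=L(1,\chi)+O_{\chi}\left(\frac1{\log z}\right). \label{MERTENS2}
\end{gather}
Their implied constants are effective, and no uniformity in $\chi$ is needed. We also use the class number formula $L(1,\chi)=\frac{2\pi h_K}{w_K\sqrt{|\Delta_K|}}$ \cite[Ch. 6]{Da00}.

\subsection{Proof of Theorem \ref{ANALYTIC}a)}
For each prime $p$ we have
\[ \prod_{\pp\mid p}\left(1-\frac1{|\pp|}\right)=\left(1-\frac1p\right)\left(1-\frac{\chi(p)}p\right). \]
So \eqref{MERTENS1} and \eqref{MERTENS2} give $R_K(N_z)=\frac{w_K}{2h_K}L(1,\chi)\,e^{\gamma}\log z+O_K(1)$. Now apply the class number formula. \qed

\subsection{Proof of Theorem \ref{ANALYTIC}b)}
We count ideals one class at a time. This produces a factor $h_K$ which cancels the one in the definition of $R_K$, so we never need to know how large $h_K$ is.

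\begin{lemma}\label{PICK}
For $x\geq1$, the number $A(x)$ of nonzero ideals of $\OO_K$ of norm at most $x$ satisfies
\[ A(x)\leq\frac{h_K}{w_K}\left(2\sqrt x+\frac{4\pi x}{\sqrt{|\Delta_K|}}\right). \]
\end{lemma}

\begin{proof}
Fix an ideal class, and choose an ideal $\fb$ in the inverse class. The lattice $L=|\fb|^{-1/2}\fb\subset\C$ has covolume $\frac12\sqrt{|\Delta_K|}$, and its nonzero points have absolute value at least $1$. Let $S$ be the set of points of $L$ of absolute value at most $\sqrt x$, and put $M=\#S-1$. The ideals in our class are the $\beta\fb^{-1}$ with $0\neq\beta\in\fb$, and each arises from $w_K$ values of $\beta$. So exactly $M/w_K$ of them have norm at most $x$.

If $S$ lies on a line, then $M\leq2\sqrt x$. Otherwise the convex hull of $S$ is a lattice polygon of area at most $\pi x$ containing $M+1$ lattice points. By Pick's formula, a lattice polygon with $i$ interior and $j$ boundary lattice points has area $i+j/2-1$ times the covolume. Hence
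\[ \pi x\geq\left(\frac{M+1}{2}-1\right)\frac{\sqrt{|\Delta_K|}}{2}, \quad\text{that is,}\quad M\leq1+\frac{4\pi x}{\sqrt{|\Delta_K|}}. \]
In both cases $M\leq2\sqrt x+4\pi x/\sqrt{|\Delta_K|}$. Now sum over the $h_K$ classes.
\end{proof}

\noindent Step 1: Let $z\geq2$ and put $s=1+1/\log z$, so that $1<s<3$. By Lemma \ref{PICK},
\[ \zeta_K(s)=s\int_1^{\infty}\frac{A(x)}{x^{s+1}}\,dx\ll\frac{h_K}{w_K}\left(1+\frac{\log z}{\sqrt{|\Delta_K|}}\right). \]
For $q\geq2$ we have
\[ \frac{1-q^{-s}}{1-q^{-1}}=1+\frac{1-q^{1-s}}{q-1}\leq\exp\left(2(s-1)\frac{\log q}{q}\right). \]
Since $\sum_{\pp\mid p}\frac{\log|\pp|}{|\pp|}\leq\frac{2\log p}{p}$, the Euler product for $\zeta_K$ and \eqref{MERTENS1} give
\[ \prod_{\pp\mid N_z}\left(1-\frac1{|\pp|}\right)^{-1}\leq\zeta_K(s)\exp\Bigg(\frac4{\log z}\sum_{p\leq z}\frac{\log p}p\Bigg)\ll\zeta_K(s). \]
So there is an absolute, effective constant $C$ such that
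\begin{equation}\label{CRUDE}
R_K(N_z)\leq C\left(1+\frac{\log z}{\sqrt{|\Delta_K|}}\right).
\end{equation}

\medskip\noindent Step 2: For all $K$ and all $z\geq2$ we have
\begin{equation}\label{PRIMORIAL}
R_K(N_z)\leq\frac{e^{\gamma}\pi}{\sqrt{\min(|\Delta_K|,D)}}\log z+O_D(1).
\end{equation}
Indeed, if $|\Delta_K|\geq C^2D$, then \eqref{CRUDE} gives $R_K(N_z)\leq D^{-1/2}\log z+C$. For the finitely many other fields we use part a).

\medskip\noindent Step 3: Let $m\geq8$ and put $z=\log m$, so that $z>2$. At most $z/\log z$ primes $p>z$ divide $m$, and each of them contributes to $R_K(m)$ a factor of at most $(1-1/z)^{-2}\leq e^{4/z}$. Therefore
\[ R_K(m)\leq e^{4/\log z}R_K(N_z)=\left(1+O\left(\frac1{\log z}\right)\right)R_K(N_z). \]
Together with \eqref{PRIMORIAL}, this completes the proof. \qed

\section{Proof of Theorem \ref{INDEX}}

\subsection{Two classical theorems}
For a commutative group $G$ put $\widehat G=G\otimes\widehat\Z$, so that $\widehat K^{\times}$ is the group of finite id\`eles of $K$. Let $\Lambda\subset K$ be a lattice and let $s\in\widehat K^{\times}$. Then $s\Lambda$ denotes the lattice in $K$ with completion $s\widehat\Lambda$. Since $K/\Lambda=\widehat K/\widehat\Lambda$, multiplication by $s$ maps $K/\Lambda$ to $K/s\Lambda$.

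For an imaginary quadratic field $K$, class field theory says that the Artin map
\[ \widehat K^{\times}\to\Gal(K^{\ab}/K),\qquad s\mapsto[s,K], \]
is surjective with kernel $K^{\times}$. (See \cite[\S5.2]{Sh71}. No closure is needed, because $\OO_K^{\times}$ is finite and so $K^{\times}$ is discrete in $\widehat K^{\times}$.) Our other tool is \cite[Thm. 5.4]{Sh71}, which holds for arbitrary lattices in $K$ and hence for all orders.

\begin{thm}[Main Theorem of Complex Multiplication]\label{MTCM}
Let $E_{/\C}$ be an elliptic curve, let $\Lambda\subset K$ be a lattice, and let $\xi\colon\C/\Lambda\to E(\C)$ be an isomorphism of complex Lie groups. Suppose that $\sigma\in\Aut(\C/K)$ and $s\in\widehat K^{\times}$ satisfy $\sigma|_{K^{\ab}}=[s,K]$. Then there is an isomorphism of complex Lie groups $\xi'\colon\C/s^{-1}\Lambda\to E^{\sigma}(\C)$ such that
\[ \xi(t)^{\sigma}=\xi'(s^{-1}t)\quad\text{for all } t\in K/\Lambda. \]
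\end{thm}

\subsection{The index computation}
Let $E_{/F}$ and $m$ be as in Theorem \ref{INDEX}. Choose a lattice $\Lambda\subset K$ and an isomorphism $\xi\colon\C/\Lambda\to E(\C)$. Then $\OO=\{\alpha\in K:\alpha\Lambda\subset\Lambda\}$, and since $\widehat\Z$ is flat over $\Z$ we also have $\widehat\OO=\{\alpha\in\widehat K:\alpha\widehat\Lambda\subset\widehat\Lambda\}$. Put
\[ T=\xi^{-1}(E(F)[\tors])\subset K/\Lambda, \]
\[ I=\{\alpha\in\OO:\alpha T=0\},\qquad U=\{u\in\widehat\OO^{\times}: ut=t\text{ for all }t\in T\}. \]
We will bound the index of $K^{\times}U$ in $\widehat K^{\times}$ from both sides.

\medskip\noindent Step 1: We claim that $m\OO_K\subset I$ and $\#(I/m\OO_K)\leq m$. The inclusion holds because $\ff\OO_K\subset\OO$ and $\#T$ kills $T$. Write $T\cong\Z/a\Z\times\Z/ab\Z$. Then $T$ contains the full $a$-torsion $a^{-1}\Lambda/\Lambda$. So each $\alpha\in I$ satisfies $(\alpha/a)\Lambda\subset\Lambda$, which means that $I\subset a\OO$. Since $T$ has exponent $ab$, the element $a$ has order $b$ in $a\OO/I$. Thus
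\[ [\OO_K:I]=[\OO_K:\OO]\,[\OO:a\OO]\,[a\OO:I]\geq\ff a^2b=m. \]
As $[\OO_K:m\OO_K]=m^2$, the claim follows.

\medskip\noindent Step 2: The ring $\widehat\OO$ acts on the $m$-torsion of $K/\Lambda$ through $\OO/m\OO$, so $U\subset1+\widehat I$. By Step 1, the image of $U$ under the surjection $\widehat\OO_K^{\times}\to(\OO_K/m\OO_K)^{\times}$ has at most $m$ elements. Hence $[\widehat\OO_K^{\times}:U]\geq\varphi_K(m)/m$. Now $\widehat K^{\times}/K^{\times}\widehat\OO_K^{\times}$ is the class group of $K$, and $K^{\times}\cap\widehat\OO_K^{\times}=\OO_K^{\times}$. So
\begin{equation}\label{LOWERINDEX}
[\widehat K^{\times}:K^{\times}U]=h_K\,[\widehat\OO_K^{\times}:\OO_K^{\times}U]\geq\frac{h_K}{w_K}\cdot\frac{\varphi_K(m)}m=\frac{m}{2R_K(m)}.
\end{equation}

\medskip\noindent Step 3: Let $H$ be the group of $s\in\widehat K^{\times}$ such that $[s,K]$ is trivial on $F\cap K^{\ab}$. Its index in $\widehat K^{\times}$ is $[F\cap K^{\ab}:K]\leq d/2$. In view of \eqref{LOWERINDEX}, it remains to show that $H\subset K^{\times}U$.

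Let $s\in H$. Extend $[s,K]$ to some $\sigma\in\Aut(\C/F)$, and let $\xi'$ be as in Theorem \ref{MTCM}. Because $E^{\sigma}=E$, we have an isomorphism $\xi^{-1}\circ\xi'\colon\C/s^{-1}\Lambda\to\C/\Lambda$. It is multiplication by some $\lambda\in\C^{\times}$ with $\lambda s^{-1}\Lambda=\Lambda$, and $\lambda\in K^{\times}$ because both lattices lie in $K$. Put $u=\lambda s^{-1}$. Then $u\widehat\Lambda=\widehat\Lambda$, so $u\in\widehat\OO^{\times}$. For $t\in T$ the point $\xi(t)$ is $F$-rational, so
\[ \xi(t)=\xi(t)^{\sigma}=\xi'(s^{-1}t)=\xi(ut). \]
Thus $u\in U$, and $s=\lambda u^{-1}\in K^{\times}U$. \qed

\section{Proof of Theorem \ref{EXAMPLE}}
\noindent
Here $K=\Q(\sqrt{-3})$, so $h_K=1$, $\OO_K^{\times}=\mu_6$ and $N^2/R_K(N)=\varphi_K(N)/3$. For $B\neq0$ let $E_B$ be the elliptic curve $y^2=x^3+B$. Letting $\eta\in\mu_6$ act by $(x,y)\mapsto(\eta^2x,\eta^3y)$ defines an action of $\OO_K=\Z[\mu_6]$ on $E_B$, rational over $K(B)$.

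Since $\OO_K$ is a principal ideal domain, the $\OO_K$-module $E_1[N]$ is isomorphic to $\OO_K/N\OO_K$. So it has $\varphi_K(N)$ generators, and $\Gal(\overline K/K)$ permutes them. The group $\mu_6$ permutes them freely, because $|\eta-1|\leq2<N$ for all $\eta\in\mu_6$. A point with $xy=0$ is fixed by some $\eta\neq1$, so $xy\neq0$ at every generator. Fix a generator $P=(x_0,y_0)$ and put
\[ r=x_0^3/y_0^2,\qquad F=K(r). \]
The function $x^3/y^2$ is constant on $\mu_6$-orbits, so $r$ has at most $\varphi_K(N)/6$ conjugates over $K$. Hence $[F:\Q]\leq\varphi_K(N)/3$, as required.

Let $v=x_0/y_0$ and $E=E_{v^6}$. The map $(x,y)\mapsto(v^2x,v^3y)$ is an $\OO_K$-linear isomorphism $E_1\to E$, and it sends $P$ to $(r,r)$. In particular $v^6=r^2-r^3$, so $E$ is defined over $F$. The $\OO_K$-module $E(F)$ contains the generator $(r,r)$ of $E[N]$, so it contains all of $E[N]$. \qed

\section{Proof of Theorem \ref{REAL}}
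\noindent
The endomorphism $\delta=\sqrt\Delta\in\OO$ has degree $|\Delta|$ and is defined over $FK$. The nontrivial automorphism $c$ of $FK/F$ carries it to $-\delta$ \cite[Thm. II.2.2]{Si94}. Consider the homomorphism
\[ E(F)[\tors]\times E(F)[\tors]\to E(FK)[\tors],\qquad (P,Q)\mapsto P+\delta Q. \]
If $P+\delta Q=0$, then applying $c$ gives $P-\delta Q=0$. So $2\delta Q=0$, and $Q$ determines $P$. The kernel therefore has at most $\deg(2\delta)=4|\Delta|$ elements. \qed

\section{Complements}

\subsection{Comparison to prior work}
The outline of the argument is that of Clark and Pollack \cite{CP15,CP17}: class field theory bounds the degree below in terms of $h_K\varphi_K$, and this quantity is then estimated uniformly in $K$. The savings come in carrying out each step.

The inequality of Theorem \ref{INDEX} appears, in different notation, in \cite[\S4.1]{CP17}. There it is obtained by enlarging the torsion subgroup to a full level structure \cite[Thm. 7]{CP15} and then using the degrees of Weber function fields and ring class fields, as computed in \cite{BC20}. For varying $K$, a second algebraic argument is given in \cite[\S3]{CP17}, based on the Isogeny Torsion Theorem of Bourdon and Clark \cite{BC20}. Section 3 replaces both arguments and all of these inputs. What makes this possible is that we work with the stabilizer of the torsion subgroup itself, whose index is controlled by the elementary inequality $[\OO:I]\geq\#T$. Bounding torsion through the Main Theorem of Complex Multiplication is an idea of Silverberg \cite{Si88}, developed further by Gaudron and R\'emond \cite{GR18}. For $T=E[N]$, the group $K^{\times}U$ is the one in Stevenhagen's description of the ray class fields of an order \cite{St01}.

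On the analytic side, \cite[Thm. 8]{CP15} gives $R_K(m)\ll\log\log m$ by way of the explicit formula and an effective bound for Siegel zeros. The decay in $|\Delta_K|$ is obtained in \cite[\S\S2--3]{CP17} from a character sum estimate and Siegel's Theorem. Here both come from \eqref{CRUDE}. The devices behind it are old. The use of Pick's formula is the planar case of an inequality of Blichfeldt, and uniform counts like Lemma \ref{PICK} are familiar in the theory of binary quadratic forms (see e.g. \cite{BG06}). The shift to $s=1+1/\log z$ is Rankin's trick. Step 3 of \S2.2 is Landau's argument for the minimal order of Euler's function.

Theorem \ref{EXAMPLE} is a special case of a result of \cite{BC20}, and \S4 writes the usual twisting argument in coordinates. The use of primorial levels goes back to Breuer \cite{Br10}. Theorem \ref{REAL} comes from the standard eigenspace decomposition for a quadratic extension. It replaces the argument of \cite[\S5.1]{CP17}, which passes to the maximal order by an isogeny and then applies finer structure theorems from \cite{BCS17} and \cite{BC20}.

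\subsection{Restricted classes of CM elliptic curves}
Only $D=12$ was needed in \S1.4, but other choices recover the refined upper bounds of \cite[\S1]{CP17}. Taking $D$ large in \eqref{MEQ} gives \cite[Thm. 1.2]{CP17}, now with an effective threshold for $|\Delta_K|$. Taking $D=|\Delta_K|$ gives \cite[Thm. 1.3]{CP17}, and hence the upper bound in \cite[Thm. 1.4]{CP17}. Combining this with Theorem \ref{REAL} gives \cite[Thm. 1.5a)]{CP17}. Finally, for $F\not\supset K$ the argument of \S1.4 with any $D \geq 3$ in place of $12$ shows that
\[ \#E(F)[\tors]\leq\frac{2e^{\gamma}\pi}{\sqrt D}\,d\log\log d+O_D(d). \]
So in this case $\#E(F)[\tors]=o(d\log\log d)$ uniformly, which is \cite[Thm. 1.6]{CP17}.

\begin{thebibliography}{MPP17}

\bibitem[BC20]{BC20} A. Bourdon and P.L. Clark, \emph{Torsion points and Galois representations on CM elliptic curves}. Pacific J. Math. 305 (2020), 43--88.

\bibitem[BCS17]{BCS17} A. Bourdon, P.L. Clark and J. Stankewicz, \emph{Torsion points on CM elliptic curves over real number fields}. Trans. Amer. Math. Soc. 369 (2017), 8457--8496.

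\bibitem[BG06]{BG06} V. Blomer and A. Granville, \emph{Estimates for representation numbers of quadratic forms}. Duke Math. J. 135 (2006), 261--302.

\bibitem[Br10]{Br10} F. Breuer, \emph{Torsion bounds for elliptic curves and Drinfeld modules}. J. Number Theory 130 (2010), 1241--1250.

\bibitem[CP15]{CP15} P.L. Clark and P. Pollack, \emph{The truth about torsion in the CM case}. C. R. Math. Acad. Sci. Paris 353 (2015), 683--688.

\bibitem[CP17]{CP17} P.L. Clark and P. Pollack, \emph{The truth about torsion in the CM case, II}. Q. J. Math. 68 (2017), 1313--1333. Numbering follows arXiv:1612.06318.

\bibitem[Da00]{Da00} H. Davenport, \emph{Multiplicative number theory}. 3rd edition. Graduate Texts in Mathematics, no. 74. Springer-Verlag, New York, 2000.

\bibitem[GR18]{GR18} \'E. Gaudron and G. R\'emond, \emph{Torsion des vari\'et\'es ab\'eliennes CM}. Proc. Amer. Math. Soc. 146 (2018), 2741--2747.

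\bibitem[MPP17]{MPP17} N. McNew, P. Pollack and C. Pomerance, \emph{Numbers divisible by a large shifted prime and large torsion subgroups of CM elliptic curves}. Int. Math. Res. Not. (2017), 5525--5553.

\bibitem[MV07]{MV07} H.L. Montgomery and R.C. Vaughan, \emph{Multiplicative number theory I. Classical theory}. Cambridge Studies in Advanced Mathematics, no. 97. Cambridge University Press, Cambridge, 2007.

\bibitem[Sh71]{Sh71} G. Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}. Iwanami Shoten and Princeton University Press, 1971.

\bibitem[Si88]{Si88} A. Silverberg, \emph{Torsion points on abelian varieties of CM-type}. Compositio Math. 68 (1988), 241--249.

\bibitem[Si94]{Si94} J.H. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}. Graduate Texts in Mathematics, no. 151. Springer-Verlag, New York, 1994.

\bibitem[St01]{St01} P. Stevenhagen, \emph{Hilbert's 12th problem, complex multiplication and Shimura reciprocity}. In: Class field theory -- its centenary and prospect, Adv. Stud. Pure Math. 30 (2001), 161--176.

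\end{thebibliography}
\end{document}
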